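\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Abr}{\operatorname{Abr}}

\title[Strongly Abramov systems]{A characterization of strongly Abramov $\bigoplus_{p\in\cP}\F_p$-systems}
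\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\bigoplus_{p\in\cP}\F_p$, where $\cP$ is a countable multiset of primes. Shalom showed that on an ergodic $G$-system of finite order which satisfies a splitting condition, every cocycle of finite type is cohomologous to a phase polynomial, so that the system is strongly Abramov. We replace splitting with a condition that is necessary and sufficient for being strongly Abramov, and that involves only the phase polynomials of the system (Theorem \ref{main}). For an Abramov system we show that the group of finite type cocycles modulo polynomials and coboundaries is torsion-free, and we compute it rationally (Theorem \ref{obs}). We also give two rotations of one solenoid, of which exactly one is strongly Abramov.
\end{abstract}
\maketitle

\section{Introduction}
The universal characteristic factors of Host and Kra \cite{HK} are towers of abelian extensions by cocycles of finite type. For $\F_p^\omega$-actions, Bergelson, Tao and Ziegler \cite{BTZ} showed that circle valued cocycles of this kind are cohomologous to phase polynomials. Shalom \cite{Sh0,Sh1} took up the same question for $G=\bigoplus_{p\in\cP}\F_p$ with $\cP$ unbounded. He showed that the answer is positive for systems which \emph{split}, and negative for a certain rotation of a solenoid. Later he proved that in any ergodic $G$-system there are only countably many cocycles of a given type, up to polynomials and coboundaries \cite{Sh2}. Further results on Abramov systems, for groups of bounded exponent or for totally disconnected systems, were obtained by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} and by Jamneshan, Shalom and Tao \cite{JST1,JST2}.

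In this paper we locate the exact boundary between Shalom's theorem and his counterexample. We attach to a cocycle of finite type an alternating form, its \emph{curvature}, which vanishes precisely when the cocycle is cohomologous to a polynomial. We then determine which forms occur, up to integer multiples. The answer is given by three conditions at each large prime.

\subsection{Cocycles and some notations}
Write $G=\bigoplus_pG_p$, where $G_p=\{g:pg=0\}$. Systems are ergodic actions on Lebesgue spaces, except that cubic systems and skew products $X\times_\rho U$ need not be ergodic. Compact groups are metrizable. We use additive notation, with $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Functions and cocycles take values in $\T$ unless we say otherwise.

\begin{defn}[Polynomials and type]
Let $X$ be a $G$-system, with cubic systems $(X^{[m]},\mu^{[m]})$ and universal characteristic factors $Z_{<k}(X)$ as in \cite{HK,BTZ}. It has \emph{order $<k$} if $X=Z_{<k}(X)$. Put $\Delta_gf=f\circ T_g-f$ and $d^{[m]}f(\mathbf x)=\sum_{\epsilon\in\{0,1\}^m}(-1)^{|\epsilon|}f(x_\epsilon)$.
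\begin{itemize}
\item A function $P$ is a (phase) \emph{polynomial of degree $<d$} if $\Delta_{g_1}\cdots\Delta_{g_d}P=0$ for all $g_i\in G$. A system is \emph{Abramov of order $<d$} if these polynomials generate it.
\item A \emph{cocycle} is a family $\rho=(\rho_g)_{g\in G}$ with $\rho_{g+h}=\rho_g\circ T_h+\rho_h$. The \emph{coboundaries} are the cocycles $\Delta f=(\Delta_gf)_g$. A cocycle is a polynomial of degree $<d$ if every $\rho_g$ is. It has \emph{type $<m$} if $d^{[m]}\rho$ is a coboundary for the diagonal action on $X^{[m]}$.
\item $X$ is \emph{strongly Abramov} if for each $m$ there is $l_m$ such that $X\times_\rho U$ is Abramov of order $<l_m$ whenever $\rho$ is a cocycle of type $<m$ into a compact abelian group $U$. Such a system has finite order.
\end{itemize}
\end{defn}

A system of finite order is a tower of extensions by its structure groups $U_1,U_2,\dots$. It is \emph{totally disconnected} if these groups are. It \emph{splits} if $U_i=T_i\times D_i$, with $T_i$ a product of circles and $D_i$ totally disconnected, and the $D_i$-components of the cocycles of the tower do not depend on the torus coordinates. The main theorem of \cite{Sh0} is the following.

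\begin{thm}[Shalom {\cite[Theorems 1.26, 1.27]{Sh1}}]\label{shalom}
If a $G$-system of order $<k$ splits, then each cocycle of type $<m$ on it is cohomologous to a polynomial of degree $<O_{k,m}(1)$, and of degree $<m$ when $k,m<\min\cP$.
\end{thm}

\subsection{Main results}
Let $L=L(X)$ be the group of polynomials on $X$, of all degrees, modulo those which take finitely many values. It is countable and torsion-free. For a rotation on a compact group, it is the dual of the identity component. We use the same letter for a polynomial and its class.

If $P$ has degree $<p$ and $g\in G_p$, then $P(T_{jg}x)-P(x)=A(j)/p$ for a unique polynomial $A$ over $\F_p$ of degree $<p$ (Lemma \ref{values}). We put $\nabla_gP(x)=A'(0)\in\F_p$.

\begin{defn}[Admissible forms]\label{adm}
Let $\omega=\sum_ia_i\wedge b_i\in\bigwedge^2L$, where $a_i,b_i$ are polynomials. For a homomorphism $\chi:L\to\Z/p^2\Z$, represent its values by integers and form the polynomial
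\[
\iota_\chi\omega=\sum_i\big(\chi(a_i)b_i-\chi(b_i)a_i\big).
\]
We call $\omega$ \emph{admissible} if the following hold for every sufficiently large prime $p$.
\begin{enumerate}
\item[(A1)] $\sum_i(\nabla_ga_i\,\nabla_hb_i-\nabla_ha_i\,\nabla_gb_i)=0$ for all $g,h\in G_p$.
\item[(A2)] For every $\chi$, the polynomial $\iota_\chi\omega$ is $G_p$-invariant.
\item[(A3)] If $\chi$ and $h\in G_p$ satisfy $\Delta_hP=\chi(P)/p$ for all polynomials $P$, then $\iota_\chi\omega=pQ$ for a $G_p$-invariant polynomial $Q$.
\end{enumerate}
This does not depend on the choices made (Remark \ref{welldef}). The admissible forms make up a subgroup $\cA(X)$ of $\bigwedge^2L$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
For an ergodic $G$-system $X$ of finite order the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is strongly Abramov.
\item $\cA(X)=0$.
\item On every factor of $X$, every cocycle of finite type is cohomologous to a polynomial.
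\item On every factor of $X$ and for every $m$, every cocycle of type $<m$ is cohomologous to a polynomial $q$ of degree $<O_m(1)$, such that $q_g$ has degree $<m$ whenever $g\in G_p$ and $p>m$.
\end{enumerate}
\end{thm}

The bounds in (4) do not depend on the order of $X$. In particular the degree is $<m$ as soon as $m<\min\cP$. Shalom also gave a criterion for all the factors $Z_{<l}(X)$ to be strongly Abramov \cite[Theorem 1.19]{Sh1}, namely that all their cocycles of finite type come from a totally disconnected factor. Condition (2) makes no reference to cocycles, and it can be checked directly in examples. Theorem \ref{main} is deduced from a more precise result.

\begin{thm}[The obstruction group]\label{obs}
Let $X$ be an ergodic Abramov $G$-system of finite order. There is a homomorphism $\Omega$ from the group of cocycles of finite type to $\bigwedge^2L(X)$ with the following properties.
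\begin{enumerate}[(i)]
\item $\Omega(\rho)=0$ if and only if $\rho$ is cohomologous to a polynomial.
\item Every $\Omega(\rho)$ is admissible.
\item Every admissible form has a positive integer multiple in the image of $\Omega$.
\end{enumerate}
Hence the group of cocycles of finite type modulo polynomials and coboundaries is torsion-free, and its tensor product with $\Q$ is $\cA(X)\otimes\Q$.
\end{thm}

\begin{cor}\label{suff}
Factors of strongly Abramov $G$-systems are strongly Abramov. A $G$-system $X$ of finite order is strongly Abramov if $L(X)$ has rank at most one, or if $L(X)$ is free. If $X$ splits then $L(X)$ is free.
\end{cor}

So Theorem \ref{shalom} is contained in Theorem \ref{main}. Our last result shows that the structure groups cannot decide whether a system is strongly Abramov. Partition the primes into infinite sets $\mP_1,\mP_2$, let $S_i\le\Q$ be generated by $\{1/p:p\in\mP_i\}$, and let $\Sigma$ be the dual of $S_1\oplus S_2$. This is the solenoid of Shalom's counterexample \cite[Theorem 1.21]{Sh1}. Its $p$-torsion subgroup $\Sigma[p]$ is isomorphic to $\F_p^2$.

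\begin{thm}[Rotations of a solenoid]\label{sol}
Let $G$ act on $\Sigma$ through a homomorphism $\varphi:G\to\Sigma$ with dense image. This system is strongly Abramov if and only if $\varphi(G_p)=\Sigma[p]$ for infinitely many $p$. Both cases occur for $G=\bigoplus_p\F_p^2$.
\end{thm}

We do not optimize the bound $O_m(1)$ at the primes $p\le m$, and we do not compute the obstruction group of a system that is not Abramov.

\subsection{Overview of the paper}
Section \ref{red} lists the results we quote. It also shows that an Abramov system is an extension of a totally disconnected system $Y=\prod_pY_p$ by the connected group $\hat L$. In Section \ref{curv} we lift the one-parameter subgroups of $\hat L$ to $X\times_\rho\T$, and define $\Omega(\rho)$ as their commutator. The lifting follows the linearization argument of \cite[Sections 3, 4]{Sh0}. The model for the lifts is the Heisenberg cocycle of Furstenberg and Weiss, as in \cite{HK02} and \cite[Section 9]{Sh0}.

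Section \ref{br} compares this model with a bracket function on cubes, which is a nilspace cocycle in the sense of \cite{ACS}; no nilspace theory is needed. The difference is a bracket on $Y_p$, controlled by a differential $2$-form over $\F_p$. In Section \ref{nec} we show that finite type forces (A1)--(A3). In Section \ref{con} we construct a cocycle from an admissible form, one prime at a time, using a Poincar\'e lemma proved in Appendix \ref{app}. Sections \ref{fin} and \ref{ex} contain the remaining proofs and the examples.

\section{Standard reductions}\label{red}
For a function $f$ write $\|f\|=\|e(f)-1\|_{L^2}$. Let $\cM(X)$ be the Polish group of all functions $X\to\T$ with this metric.

\subsection{Known results}
The first group of facts holds for all countable abelian groups; see also \cite{BTZ} and \cite[Appendix A]{JST2}.

\begin{prop}[{\cite[Section 4, Proposition 6.3, Corollaries 7.8, 7.9, Lemma C.8]{HK}}]\label{hk}\leavevmode
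\begin{enumerate}[(i)]
\item Order $<k$ passes to factors. A function $f$ has degree $<k$ if and only if $d^{[k]}f=0$ almost everywhere, and it is then $Z_{<k}$-measurable. Type $<k$ implies type $<k+1$. The factor $Z_{<k+1}$ is an abelian extension of $Z_{<k}$ by a cocycle of type $<k$.
\item Let $X$ have order $<m+1$. A cocycle on a factor of $X$ has type $<m$ if its lift to $X$ does.
\item A cocycle of type $<m$ on $X$ is cohomologous to the lift of a cocycle of type $<m$ on $Z_{<m+1}(X)$.
\item Every cocycle of a free action of a compact abelian group is a coboundary.
\end{enumerate}
\end{prop}
In (iii), a non-ergodic cocycle is first replaced with a cohomologous ergodic one into a closed subgroup of $\T$.

\begin{thm}[{\cite[Theorems 1.20, 4.8, 8.6, Corollary 8.7]{BTZ}}]\label{btz}
Let $W$ be an $\F_p^\omega$-system of order $<k$.
\begin{enumerate}[(i)]
\item $W$ is totally disconnected, and Abramov of order $<O_k(1)$.
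\item If $k,m\le p$, every cocycle of type $<m$ is cohomologous to a polynomial of degree $<m$.
\item If $k\le p$, then $Z_{<j+1}(W)=Z_{<j}(W)\times_{\sigma_j}U_j$ for $1\le j<k$, where $U_j$ is a product of copies of $\F_p$ and $\sigma_j$ has degree $<j$. In particular $W$ is Abramov of order $<k$.
\end{enumerate}
\end{thm}
This applies to $G_p$-systems, since $G_p$ is a quotient of $\F_p^\omega$.

\begin{thm}[Shalom]\label{sh}\leavevmode
\begin{enumerate}[(i)]
\item \cite[Corollary 1.20]{Sh1} On a totally disconnected $G$-system of order $<k$, every cocycle of type $<m$ is cohomologous to a polynomial of degree $<O_{k,m}(1)$.
\item \cite[Section 2.4, Step 1]{Sh2} On any $G$-system, the cocycles cohomologous to polynomials of degree $<m$ have at most countable index among the cocycles of type $<m$.
\end{enumerate}
\end{thm}

\begin{lem}[Separation and stability]\label{sep}
Fix $d\ge1$.
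\begin{enumerate}[(i)]
\item \cite[Lemma C.1]{BTZ} There is $c_d>0$ such that, in any ergodic action of a countable abelian group, a polynomial $P$ of degree $<d$ with $\|P\|<c_d$ is constant. In particular there are countably many polynomials modulo constants.
\item \cite[Theorem 1.1]{ET} For every $\varepsilon>0$ there is $\delta>0$ such that, on any finite abelian group, $\|e(f)\|_{U^d}\ge1-\delta$ implies $\|f-Q\|\le\varepsilon$ for a polynomial $Q$ of degree $<d$.
\end{enumerate}
\end{lem}
If a compact group $U$ acts continuously by automorphisms and $P$ is a polynomial, then by (i) the $u$ for which $\Delta_uP=P\circ u-P$ is constant form an open subgroup. So $\Delta_uP$ is always constant when $U$ is connected.

\subsection{The totally disconnected factor}
From now on $X$ is a $G$-system of order $<k$. Let $Y_p$ be the factor of functions invariant under all $G_{p'}$ with $p'\ne p$, and let $Y$ be the join of the $Y_p$. Each $Y_p$ is an ergodic $G_p$-system. Averaging over one $G_p$ at a time shows that $Y=\prod_pY_p$, with $G_p$ acting on the $p$-th coordinate. The cubic systems, characteristic factors and structure groups of $Y$ are therefore the products of those of the $Y_p$, and $Y$ is totally disconnected. Approximation by functions of finitely many coordinates gives
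\begin{equation}\label{tail}
\lim_{p\to\infty}\sup_{g\in G_p}\|\phi\circ T_g-\phi\|_{L^2}=0\qquad\text{for }\phi\in L^2(Y^{[m]}),\ m\ge0.
\end{equation}
We write $y$ for the image of $x\in X$ in $Y$ or in $Y_p$.

\begin{lem}[Values of polynomial cocycles]\label{values}
Let $q$ be a cocycle of degree $<d$ and $g\in G_p$. Then $q_g$ is $Y_p$-measurable and $p^dq_g=0$. If $d<p$ then $pq_g=0$.
\end{lem}
\begin{proof}
We have $0=\sum_{j<p}q_g\circ T_{jg}=p(1+N)q_g+\Delta_g^{p-1}q_g$, where $N$ is an integer polynomial in $\Delta_g$ with no constant term. As $1+N$ is invertible on polynomials, both torsion statements follow. They use the cocycle identity only on $\langle g\rangle$. For $h\in G_{p'}$ with $p'\ne p$, the function $\Delta_hq_g=\Delta_gq_h$ is killed by two coprime integers, so it vanishes.
\end{proof}

Let $P$ have degree $<p$ and let $\F_p^r\le G_p$. By the lemma and Taylor expansion,
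\[
P(T_vx)-P(x)=A(v)/p,\qquad \nabla_gP(T_vx)=\partial_gA(v)\bmod p\qquad(v,g\in\F_p^r),
\]
where $A$ is an integer polynomial of degree at most $\deg P$ and $\partial_g$ is the formal directional derivative. Thus $\nabla_gP$ is $Y_p$-measurable and linear in $g$, and the chain rule holds as long as degrees stay below $p$. We identify $\frac1p\Z/\Z$ with $\F_p$ when convenient.

\begin{lem}[Finitely valued polynomials]\label{finval}
For a polynomial $P$ the following are equivalent: (a) $P$ takes finitely many values; (b) $P$ is $Y$-measurable; (c) $P$ is $G_p$-invariant for all large $p$; (d) $P$ is a constant plus a finite sum $\sum_pP^{(p)}$, where $P^{(p)}$ is a polynomial on $Y_p$ of degree at most $\deg P$ that is killed by a power of $p$.
\end{lem}
\begin{proof}
Clearly (d) implies (a) and (b), and (a) implies (c) by Lemma \ref{values}. Assume (b). By \eqref{tail} and separation, for large $p$ the map $g\mapsto\Delta_gP$ is a homomorphism from $G_p$ into a short arc of constants. So it vanishes, and (c) holds. Assume (c). By Lemma \ref{values} a multiple of $P$ is invariant, so $P$ is a constant plus a torsion polynomial. The primary components $P^{(p)}$ of the latter are integer multiples of it, and they are $Y_p$-measurable by Lemma \ref{values}.
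\end{proof}

\begin{rem}\label{welldef}
Two expressions for $\omega\in\bigwedge^2L$ agree in $\bigwedge^2L_0$ for some finitely generated $L_0\le L$. Expand both in polynomials representing a basis of $L_0$. The errors are finitely many finitely valued polynomials. For large $p$ each of these is $p$ times a $G_p$-invariant polynomial. The same is true of $p^2P$ when $\deg P<p$, which accounts for the choice of integers representing $\chi$. Hence Definition \ref{adm} is independent of the choices.
\end{rem}

An \emph{orbit cube} is a point $(T_{\epsilon\cdot\mathbf h}x)_\epsilon$ of $X^{[M]}$, with $\mathbf h\in G^M$.

\begin{lem}[Passing to orbit cubes]\label{transfer}
Let $\Phi$ be a function on $X^{[M]}$, and let $\Phi_{\mathbf h}(x)=\Phi((T_{\epsilon\cdot\mathbf h}x)_\epsilon)$. Suppose that $e(\Phi)$ agrees, almost everywhere and on the orbit cubes of almost every $x$, with a finite sum of tensor products of bounded functions. If $\Phi_{\mathbf h}$ is a cocycle in each $h_i$, then $\|\Phi_{\mathbf h}\|\le2^M\|\Phi\|$ for all $\mathbf h$.
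\end{lem}
\begin{proof}
The quantity $\|\Phi_{\mathbf h}\|$ is subadditive in each $h_i$. Write $h_i=u_i+(h_i-u_i)$ and average over $u_i$ in a finite subgroup $H_i\ni h_i$. This gives $\|\Phi_{\mathbf h}\|^2\le4^M\E_{\mathbf u\in H_1\times\dots\times H_M}\|\Phi_{\mathbf u}\|^2$. Let the $H_i$ exhaust $G$ one after another. By the mean ergodic theorem and the definition of $\mu^{[M]}$, the average tends to $\|\Phi\|^2$.
\end{proof}

\begin{prop}[Lowering the degree]\label{degree}
Let $X$ have order $<m+1$, and let $q$ be a polynomial cocycle of type $<m$. Then $q$ is cohomologous to a polynomial with the degree bounds of Theorem \ref{main}(4).
\end{prop}
\begin{proof}
The cocycle $q$ lives on $Y$, and has type $<m$ there by Proposition \ref{hk}(ii). By Theorem \ref{sh}(i) we may assume that its degree is $<O_m(1)$. Write $d^{[m]}q=\Delta\Psi$ on $Y^{[m]}$. By \eqref{tail} and Lemma \ref{transfer}, the polynomials $\Delta_{h_1}\cdots\Delta_{h_m}q_g$ with $g\in G_p$ are uniformly small for large $p$. So they are small constants, additive in $g$, and hence zero.

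Finitely many primes $p>m$ remain. For each of them, freezing the other coordinates of $\Psi$ shows that $q|_{G_p}$ has type $<m$ on $Y_p$. Theorem \ref{btz}(ii) makes its degree $<m$ by adding the coboundary of a function on $Y_p$. This does not affect the other primes.
\end{proof}

\subsection{The connected part}
Let $\Abr(X)$ be the factor generated by all polynomials.

\begin{lem}\label{bound}
There is $D=O_k(1)$, $D\geq 1$, such that every class in $L$ contains a polynomial of degree at most $D$, and such polynomials generate $\Abr(X)$.
\end{lem}
\begin{proof}
For a polynomial $P$, the cocycle $\Delta P$ lives on $Y$ and has type $<k$ there, by Proposition \ref{hk}(ii). So $\Delta P-\Delta f$ has degree $<O_k(1)$ for some $f$ on $Y$. Then $f$ is a polynomial on $Y$, and $P-f$ is the required representative. Finally, $Y$ is generated by polynomials of degree $<O_k(1)$, by Theorem \ref{btz}(i).
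\end{proof}

\emph{Until the end of Section \ref{con} we assume $X=\Abr(X)$, and we fix $D$ as above.} Let $K=\hat L$, a connected compact group.

\begin{lem}\label{K}
The group $K$ acts freely on $X$ by automorphisms, with $P\circ u=P+u(P)$ for every polynomial $P$. Its invariant factor is $Y$. If $a=(a_1,\dots,a_n)$ is independent in $L$ and $J\le K$ is its annihilator, then $x\mapsto(y,a(x))$ identifies the $J$-invariant factor with $Y\times\T^n$.
\end{lem}
\begin{proof}
Since $\Delta P$ lives on $Y$, the function $e(-P)\E(e(P)|Y)$ is invariant, hence constant. By Lemma \ref{finval} it is zero unless $P=0$ in $L$. So $e(P)\mapsto e(u(P))e(P)$ preserves inner products. It also preserves products, and it commutes with $G$ because $G$ acts trivially on $L$. It is therefore induced by an automorphism, which depends continuously on $u$. The formula for $P\circ u$ shows that the action is free. The invariant factors are found by averaging $e(P)$ over $K$ or $J$.
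\end{proof}

The vector space $\fk=\Hom(L,\R)$ maps to $K$ with dense image, and so acts on $X$. We extend each $\tau\in\fk$ to $L\otimes\Q$.

\begin{lem}\label{eigen}
Let $f\in\cM(X)$ and $\ell:Y\to L\otimes\Q$ satisfy $\Delta_\tau f=\tau(\ell(y))$ for all $\tau\in\fk$. Then $\ell(y)\in L$ almost everywhere. If $P_\ell$ is a polynomial in the class $\ell$, then $f(x)-P_{\ell(y)}(x)$ is $Y$-measurable.
\end{lem}
\begin{proof}
If $\{\ell=\ell_0\}$ has positive measure, then $1_{\{\ell=\ell_0\}}e(f)$ is an eigenfunction of $\fk$. It is not orthogonal to some $e(P)$, and comparing eigenvalues gives $\ell_0=P\in L$. The difference in the statement is $\fk$-invariant, hence $K$-invariant.
\end{proof}

\section{The curvature of a cocycle}\label{curv}
Let $B$ be a bilinear form on $\R^n$ with integer coefficients, and put $\omega(s,t)=B(s,t)-B(t,s)$. Integer and fractional parts of vectors are taken coordinatewise. Define, modulo $1$,
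\[
\beta(v)=B(v,\lfloor v\rfloor),\qquad F_t(v)=\beta(v+t)-\beta(v)-B(t,v)\qquad(v,t\in\R^n).
\]
Since $\beta(v+z)=\beta(v)+B(v,z)$ for $z\in\Z^n$, each $F_t$ is a function on $\T^n$. Moreover
\begin{equation}\label{heis}
F_{s+t}(v)=F_t(v)+F_s(v+t)+B(s,t),\qquad F_z(v)=\omega(v,z)\quad(z\in\Z^n),
\end{equation}
and therefore
\begin{equation}\label{comm}
\Delta_sF_t-\Delta_tF_s=\omega(s,t).
\end{equation}

\begin{prop}[Normal form]\label{normal}
Every cocycle of finite type is cohomologous to a cocycle $\rho$ with
\begin{equation}\label{nf}
\Delta_\tau\rho=\Delta\big(F_{\tau(a)}(a)+\theta\cdot\tau(a)\big)\qquad(\tau\in\fk).
\end{equation}
Here $a=(a_1,\dots,a_n)$ consists of polynomials of degree at most $D$ that are independent in $L$, the form $B$ is strictly upper triangular, and $\theta:Y\to\Q^n$ is finitely valued and $G_p$-invariant for all large $p$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a torus.} Let $\rho$ have type $<m$, and put
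\[
\cG=\{(u,\Phi)\in K\times\cM(X):\ \Delta_u\rho-\Delta\Phi\text{ has degree}<m\}.
\]
This is a Polish group under $(u,\Phi)(u',\Phi')=(u+u',\Phi\circ u'+\Phi')$. Its image in $K$ is the stabilizer of the class of $\rho$ in the countable quotient of Theorem \ref{sh}(ii). An analytic subgroup of countable index is open, so the image is $K$. The kernel consists of the polynomials of degree $<m+1$, and the constants $\T$ are open in it. By the open mapping theorem, $\cG/\T\to K$ is a local isomorphism.

Choose a closed subgroup of $K$ with Lie quotient that is small enough to lift to $\cG/\T$. The preimage of the lift in $\cG$ is compact. By the Peter--Weyl theorem it has a closed normal subgroup with Lie quotient that meets $\T$ trivially. This subgroup is the graph of a cocycle of a closed subgroup $J\le K$, and $K/J$ is a torus. By Proposition \ref{hk}(iv) that cocycle is $u\mapsto\Delta_uf$ for some $f$. Replacing $\rho$ with $\rho-\Delta f$, we may assume that $(u,0)\in\cG$ for all $u\in J$. Let $a$ be a basis of $J^\perp\le L$, of degree at most $D$.

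\emph{Step 2: lifting flows.} For $g\in G_p$, the map $(u,\Phi)\mapsto\Delta_u\rho_g-\Delta_g\Phi$ is continuous on $\cG/\T$. Its range is discrete, by Lemmas \ref{sep} and \ref{values}. So it vanishes along every path from the identity. One-parameter subgroups of $K$ lift to $\cG/\T$. Hence $\Delta_\tau\rho=\Delta\Phi_\tau$ for all $\tau\in\fk$, where $\Phi_\tau$ is unique up to a constant and $r\mapsto\Phi_{r\tau}$ is continuous modulo constants.

For $u\in J$ the polynomial cocycle $\Delta_u\rho$ lives on $Y$, so $\Delta\Delta_u\Phi_\tau=\Delta_\tau\Delta_u\rho=0$. Thus $e(\Phi_{r\tau})$ is an eigenfunction of $J$, and by continuity in $r$ its eigenvalue is trivial. If $\tau(a)=0$, then $(r\tau,0)$ is a path in $\cG$, so $\Delta_\tau\rho=0$. We may therefore write $\Phi_t$ with $t=\tau(a)\in\R^n$, and view it as a function on $Y\times\T^n$.

\emph{Step 3: comparison with the model.} The pairs $(t,\Phi_t+c)$, $c\in\T$, form a Polish central extension of $\R^n$ by $\T$. Such an extension is a Lie group, and is determined by its commutator $\Delta_s\Phi_t-\Delta_t\Phi_s=\omega(s,t)$, where $\omega$ is a real alternating form. As $\Z^n$ acts trivially on $Y\times\T^n$, the form $\omega$ is integral. Let $B$ be its strictly upper triangular part. We can then choose $t\mapsto\Phi_t$ continuously so that it obeys the first identity of \eqref{heis}. Now $\Theta_t=\Phi_t-F_t(a)$ is a cocycle of $\R^n$.

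For $z\in\Z^n$ we have $\Delta_t\Theta_z=\Delta_z\Theta_t=0$, so $\Theta_z$ is a function on $Y$. It is a polynomial: $F_z(a)$ is one, and so is $\Phi_z$, since any $\tau$ with $\tau(a)=z$ maps into $J$. By Lemma \ref{finval}, $\Theta_z=(c+\theta)\cdot z$ with $c\in\R^n$ and $\theta$ as in the statement. Then $\Theta_t-(c+\theta)\cdot t$ is a cocycle of $\T^n$, so it equals $\Delta_tf$ for some $f$ on $Y\times\T^n$. The cocycle $\rho-\Delta f$ satisfies \eqref{nf}.
\end{proof}

\begin{defn}[Curvature]
The \emph{curvature} of the cocycle is
\[
\Omega(\rho)=\sum_{i<j}\omega(e_i,e_j)\,a_i\wedge a_j\in\textstyle\bigwedge^2L.
\]
\end{defn}
The group $\bigwedge^2L$ is torsion-free, and embeds in the space of alternating forms on $\fk$. By \eqref{comm}, $\Omega(\rho)$ is the unique such form with
\[
\Omega(\rho)(\tau,\tau')=\Delta_\tau\Phi_{\tau'}-\Delta_{\tau'}\Phi_\tau\bmod1\qquad\text{whenever }\Delta_\tau\rho=\Delta\Phi_\tau,\ \Delta_{\tau'}\rho=\Delta\Phi_{\tau'}.
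\]
So $\Omega$ is well defined and additive. It vanishes on coboundaries, and on polynomial cocycles since these live on $Y$.

\begin{proof}[Proof of Theorem \ref{obs}(i)]
Let $\rho$ be in normal form, with $\Omega(\rho)=0$. Then $B=0$, and $\Delta_\tau\rho_g=\tau(\Delta_g\theta\cdot a)$. By Lemma \ref{eigen}, the function $\theta\cdot a:Y\to L\otimes\Q$ is invariant modulo $L$. By ergodicity it is a constant plus a function $\ell:Y\to L$. Put $f(x)=P_{\ell(y)}(x)$. Then $\rho-\Delta f$ is $\fk$-invariant, so it is a cocycle on $Y$. It has finite type there by Proposition \ref{hk}(ii), and Theorem \ref{sh}(i) applies.
\end{proof}

\section{Brackets}\label{br}
Fix polynomials $a=(a_1,\dots,a_n)$ of degree at most $D$, and $B,\omega$ as above. We also write $\omega$ for $\sum_{i<j}\omega(e_i,e_j)a_i\wedge a_j$. In this notation (A1) reads $\omega(\nabla_ga,\nabla_ha)=0$, and $\iota_\chi\omega=\omega(\chi(a),a)$.

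\subsection{Lifts at one prime}
Fix a prime $p>D$. For $g\in G_p$ let $\sigma_g=\{\Delta_ga\}:Y_p\to\frac1p\Z^n$. Let $V$ be the group generated by $\Z^n$ and the essential values of all the $\sigma_g$.

\begin{lem}\label{roots}
Condition (A2) holds at $p$ if and only if $\omega(\sigma,a)\in L\otimes\Q$ lies in $L$ for all $\sigma\in V$. In that case there is a homomorphism $\sigma\mapsto P_\sigma$ from $V$ to the polynomials of degree at most $D$, such that $P_\sigma$ has class $\omega(\sigma,a)$ and
\[
P_z=\omega(z,a)+R\cdot z\qquad(z\in\Z^n)
\]
for a polynomial $R:Y_p\to(\frac1p\Z/\Z)^n$.
\end{lem}
\begin{proof}
We have $\Delta_g\,\omega(\chi(a),a)=-\chi(\omega(p\sigma_g,a))/p$. As $L/p^2L$ is a free $\Z/p^2\Z$-module, every homomorphism $L\to\F_p$ lifts to some $\chi$. So (A2) says that $\omega(p\sigma_g,a)\in pL$ almost everywhere, which is the first claim.

Choose a basis $v_1,\dots,v_n$ of $\Z^n$ such that $v_1/p,\dots,v_j/p,v_{j+1},\dots,v_n$ is a basis of $V$. For $i>j$ put $P_{v_i}=\omega(v_i,a)$. For $i\le j$ choose $P_{v_i/p}$ by Lemma \ref{bound}. The polynomial $pP_{v_i/p}-\omega(v_i,a)$ is finitely valued, of degree $<p$. So it is the sum of a $\frac1p\Z/\Z$-valued polynomial on $Y_p$, a constant, and a torsion polynomial of order prime to $p$. The last two can be divided by $p$ without raising the degree, and absorbed in $P_{v_i/p}$.
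\end{proof}

For the rest of this section assume (A2) at $p$, and put
\[
E_\sigma=F_\sigma(a)+P_\sigma\qquad(\sigma\in V).
\]
We allow $\sigma$ to be a function of $y\in Y_p$. From \eqref{heis} we get
\begin{equation}\label{E1}
E_{\sigma+z}=E_\sigma+B(\sigma,z)+R\cdot z\qquad(z\in\Z^n).
\end{equation}
At points where $\Delta_ga=\sigma\bmod1$, equations \eqref{heis} and \eqref{comm} give, for $\sigma'\in V$ and $\tau\in\fk$,
\begin{align}
E_\sigma+E_{\sigma'}\circ T_g&=E_{\sigma+\sigma'}-B(\sigma',\sigma)+\Delta_gP_{\sigma'},\label{E2}\\
\Delta_\tau E_\sigma&=\Delta_g\big(F_{\tau(a)}(a)\big).\label{E3}
\end{align}
Call $f\in\cM(X)$ a \emph{lift of $g\in G_p$} if $f-E_{\sigma_g}$ is $Y_p$-measurable. By \eqref{E1} and \eqref{E2}, the pairs $(g,f)$ with $f$ a lift of $g$ form a group under
\begin{equation}\label{law}
(g,f)(g',f')=(g+g',f\circ T_{g'}+f').
\end{equation}

\begin{lem}[The meaning of (A3)]\label{central}
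Let $\chi,h$ be as in the hypothesis of (A3), and let $\nu=\chi(a)/p\in V$. Then $h$ acts trivially on $Y$, and
\[
\Delta_gE_\nu-\Delta_hE_{\sigma_g}=\Delta_gP_\nu\qquad(g\in G_p).
\]
The conclusion of (A3) holds if and only if $P_\nu+c$ is $G_p$-invariant for some $c\in\cM(Y_p)$. Such a $c$ is a polynomial of degree at most $D$.
\end{lem}
\begin{proof}
The element $h$ fixes the finitely valued polynomials, and these generate $Y$. For $\sigma\in V$ we have $p\chi(P_\sigma)=\omega(p\sigma,p\nu)\bmod p^2$, so $\Delta_hP_\sigma=\omega(\sigma,\nu)$. By \eqref{E2}, applied once with $g$ and once with $h$, the left side of the identity equals $\omega(\sigma_g,\nu)+\Delta_gP_\nu-\Delta_hP_{\sigma_g}=\Delta_gP_\nu$.

If $\iota_\chi\omega=pQ$ with $Q$ invariant under $G_p$, then $Q-P_\nu$ is finitely valued, and we take $c=(Q-P_\nu)^{(p)}$. Conversely, given $c$, the equation $\Delta_gc=-\Delta_gP_\nu$ bounds its degree. The polynomial $\iota_\chi\omega-p(P_\nu+c)$ is finitely valued and $G_p$-invariant. So it is a constant plus a torsion polynomial of order prime to $p$, and it is $p$ times a $G_p$-invariant polynomial.
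\end{proof}

\subsection{Brackets on cubes}
A function from $\{0,1\}^M$ to an abelian group has \emph{degree at most $d$} if it has the form $\sum_{|S|\le d}c_S\prod_{i\in S}\epsilon_i$. Each $c_S$ is an alternating sum over a face of dimension $|S|$. Call $\mathbf x\in X^{[M]}$ \emph{regular} if $\epsilon\mapsto P(x_\epsilon)$ has degree at most $\deg P$ for every polynomial $P$. Almost every cube is regular, and so are all orbit cubes of almost every point. The identities below hold on all regular cubes whose vertices avoid an invariant null set.

Let $u,v:X\to\T^n$ be polynomials of degree at most $d$, and let $M>2d$. On a regular cube, lift $v(x_\epsilon)$ to a real function $\hat v(\epsilon)$ of degree at most $d$, and put
\[
[u,v](\mathbf x)=\sum_\epsilon(-1)^{|\epsilon|}\,u(x_\epsilon)\cdot\lfloor\hat v(\epsilon)\rfloor\in\T.
\]
Another lift changes $u\cdot\lfloor\hat v\rfloor$ by a function of degree at most $2d<M$, so the sum is well defined. We regard $B(a,\cdot)$ as a vector and set
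\[
\kappa(a)=[B(a,\cdot),a]=d^{[M]}\beta(\hat a).
\]

\begin{lem}[Variation of the bracket]\label{var}
Let $s:Y_p\to V/\Z^n$ be a polynomial of degree at most $d$, where $D\le d<p$, and put $u=B(s,\cdot)+R$. Then for $M>2d$,
\begin{equation}\label{var1}
d^{[M]}E_{\{s\}}=\kappa(a+s)-\kappa(a)-[u,s].
\end{equation}
Moreover, for $g,h\in G_p$,
\begin{equation}\label{var2}
\nabla_gu\cdot\nabla_hs-\nabla_hu\cdot\nabla_gs=\omega\big(\nabla_g(a+s),\nabla_h(a+s)\big)-\omega(\nabla_ga,\nabla_ha).
\end{equation}
\end{lem}
\begin{proof}
The lift $\hat s$ is $V$-valued, and
\[
E_{\hat s(\epsilon)}(x_\epsilon)=\beta(\hat a+\hat s)-\beta(\hat a)-B(\hat s,\hat a)+P_{\hat s(\epsilon)}(x_\epsilon).
\]
The last two terms have degree at most $2d$ in $\epsilon$. By \eqref{E1} the left side is $E_{\{s\}}+u\cdot\lfloor\hat s\rfloor$. Taking alternating sums gives \eqref{var1}.

For $z=p\sigma\in pV$ we have $R\cdot z=pP_\sigma-\omega(z,a)$, and $pP_\sigma$ is $G_p$-invariant. So $\nabla_gR\cdot z=\omega(\nabla_ga,z)$. The vectors $\nabla_hs$ lie in $pV/p\Z^n$. Hence $\nabla_gu\cdot\nabla_hs=B(\nabla_gs,\nabla_hs)+\omega(\nabla_ga,\nabla_hs)$, and \eqref{var2} follows.
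\end{proof}

\section{The curvature is admissible}\label{nec}
\begin{proof}[Proof of Theorem \ref{obs}(ii)]
Let $\rho$ be in normal form. Throughout, $p>D$ is so large that $\theta$ is $G_p$-invariant.

\emph{Condition (A2).} For $g\in G_p$, equations \eqref{comm} and \eqref{nf} give $\Delta_\tau(\rho_g-F_{\sigma_g}(a))=\tau(\omega(\sigma_g,a))$. By Lemmas \ref{eigen} and \ref{roots}, (A2) holds and
\begin{equation}\label{shape}
\rho_g=E_{\sigma_g}+c_g,\qquad c_g\in\cM(Y).
\end{equation}

\emph{Condition (A3).} Let $\chi,h,\nu$ be as in Lemma \ref{central}. By \eqref{E1} we have $\rho_h=E_\nu+c$ with $c\in\cM(Y)$. The identity $\Delta_g\rho_h=\Delta_h\rho_g$ becomes $\Delta_g(P_\nu+c)=0$ for $g\in G_p$. Since $\Delta_gP_\nu$ lives on $Y_p$, we may freeze the other coordinates of $c$ at a generic point. Lemma \ref{central} now gives (A3).

\emph{Condition (A1), Step 1: the discrepancy is small.} Choose $M>2D$ such that $\rho$ has type $<M$. For $g\in G_p$ put
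\[
\eta_g=d^{[M]}\rho_g-\Delta_g\kappa(a).
\]
There is $\Psi\in\cM(X^{[M]})$, independent of $p$, with $\eta_g=\Delta_g\Psi$ almost everywhere. By \eqref{shape}, and \eqref{var1} with $s=\Delta_ga$, we have $\eta_g=d^{[M]}c_g-[u,s]$. So $\eta_g$ lives on $Y^{[M]}$. As $u$ and $s$ are finitely valued, $e(\eta_g)$ is a finite sum of tensor products on regular cubes.

Let $\mathbf P(\mathbf x)=\sum_\epsilon P_\epsilon(x_\epsilon)$, where the $P_\epsilon$ are polynomials of degree at most $D$. Let $\phi=\E(e(\Psi-\mathbf P)|Y^{[M]})$. For $g\in G_p$ we have $\phi\circ T_g=e(\eta_g-\Delta_g\mathbf P)\phi$. So $|\phi|$ is $G_p$-invariant, and by \eqref{tail}
\[
\sup_{g\in G_p}\int|e(\eta_g-\Delta_g\mathbf P)-1|^2|\phi|^2\,d\mu^{[M]}\longrightarrow0\qquad(p\to\infty).
\]
Taking $D$ further derivatives along $G_p$ removes $\Delta_g\mathbf P$, and costs a bounded factor. The functions $e(\mathbf P)$ span $L^2(X^{[M]})$, so countably many of the sets $\{\phi\ne0\}$ cover $Y^{[M]}$. We conclude that
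\begin{equation}\label{small}
\sup_{g,g_1,\dots,g_D\in G_p}\|\Delta_{g_1}\cdots\Delta_{g_D}\eta_g\|\longrightarrow0.
\end{equation}

\emph{Step 2: restriction to orbits.} Given a homomorphism $\Z^r\to G$ and a point $x$, lift $v\mapsto a(T_vx)$ to a real polynomial $t(v)$ on $\Z^r$ of degree at most $D$. Put
\[
b_x(v)=\rho_v(x)-\beta(t(v)),\qquad N=M+D+1.
\]
On the orbit cube with base $T_vx$ and sides $h_1,\dots,h_M$, the function in \eqref{small} equals, up to sign, the $N$-fold derivative of $b_x$ at $v$ along preimages of $g$, the $g_i$ and the $h_j$. In particular it is a cocycle in each $h_j$, and Lemma \ref{transfer} applies. So these derivatives have norm at most $\delta_p$ as functions of $x$, where $\delta_p\to0$.

Let $H=\F_p^r$ be a finite subgroup of $G_p$, and use the quotient map $\Z^r\to H$. The $N$-fold derivatives of $b_x$ depend only on residues modulo $p$. By Markov's inequality, for a set of $x$ of measure at least $1/2$,
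\begin{equation}\label{avg}
\E_{v,v_1,\dots,v_N\in H}\big|e(\Delta_{v_1}\cdots\Delta_{v_N}b_x(v))-1\big|^2\le2\delta_p^2.
\end{equation}

\emph{Step 3: rigidity.} Fix such an $x$. We may take $t(v)=t_0+A(v)/p$, where $A$ is an integer polynomial map of degree at most $D$. The function
\[
w(v)=\beta(A(v)/p)+F_{t_0}(A(v)/p)-\rho_v(x)
\]
differs from $-b_x$ by the polynomial $B(t_0,A(v)/p)$. Its last two terms are $p\Z^r$-periodic. Hence
\[
\Delta_{pz}w=B(A,\partial_zA)/p\qquad(z\in\Z^r).
\]
In particular $w$ is a function on $(\Z/p^2\Z)^r$, and \eqref{avg} gives $\|e(w)\|_{U^N}^{2^N}\ge1-\delta_p^2$. Let $p$ be large, independently of $H$ and $x$. Then $p>N$, and Lemma \ref{sep}(ii) gives a polynomial $Q$ of degree $<N$ on this group with $\|w-Q\|<c_N/2$.

Since $p^2$ divides $\binom{p^2}j$ for $0<j<p$, expanding $(1+\Delta_z)^{p^2}Q=Q$ gives $p^2\Delta_zQ=0$. So $Q$ is a constant plus $C/p^2$, for an integer polynomial $C$ of degree $<N$. Now
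\[
\Delta_{pz}(w-Q)=\big(B(A,\partial_zA)-\partial_zC\big)/p
\]
is a polynomial of degree $<N$ and norm $<c_N$, so it is constant. As $N<p$, the numerator is constant as a formal polynomial over $\F_p$. Applying $\partial_{z'}$ and antisymmetrizing gives $\omega(\partial_{z'}A,\partial_zA)=0\bmod p$.

Thus the set of $x$ on whose $H$-orbit $\omega(\nabla_ga,\nabla_ha)$ vanishes for all $g,h\in H$ has measure at least $1/2$. These sets are $Y_p$-measurable, and they decrease as $H$ increases to $G_p$. Their intersection is $G_p$-invariant, so it has full measure. This is (A1).
\end{proof}

\section{A cocycle with prescribed curvature}\label{con}
\begin{proof}[Proof of Theorem \ref{obs}(iii)]
Write the admissible form in terms of $a$ and $B$ as in Section \ref{br}. Put
\[
d=kD,\qquad M_0=2d+1,\qquad M=kM_0+1.
\]
Call $p$ \emph{good} if $p>M$ and (A1)--(A3) hold at $p$. By Lemma \ref{values}, some multiple $Na$ with $N\ge1$ is $G_p$-invariant for each of the finitely many other primes. Replace $a$ with $Na$. This multiplies the form by $N^2$, and preserves (A1)--(A3) at the good primes.

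Let $\cT$ be the group of pairs $(g,f)\in G\times\cM(X)$ with
\[
d^{[M]}f=\Delta_g\kappa(a)\quad\text{almost everywhere},
\]
under the law \eqref{law}. The kernel of $\cT\to G$ is the group of polynomials of degree $<M$. It contains all commutators, and taking a further commutator lowers the degree. So $\cT$ is nilpotent.

We will find a homomorphic section $g\mapsto(g,\rho_g)\in\cT$ over each $G_p$, with $\rho_g$ a lift of $g$ when $p$ is good. At the other primes we take $\rho_g=0$. Elements of coprime orders in a nilpotent group commute, so these sections combine to a section over $G$. This is a cocycle $\rho$ with $d^{[M]}\rho=\Delta\kappa(a)$, so it has type $<M$. By \eqref{E3}, the cocycles $\Delta_\tau\rho$ and $\Delta(F_{\tau(a)}(a))$ agree on each $G_p$, hence on $G$. So $\Omega(\rho)=\omega$, as required.

Fix a good prime $p$. Write $G_p=G^0\oplus G^1$, where $G^0$ is the kernel of the action on $Y_p$.

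\emph{Step 1: finite subgroups of $G^1$.} Let $H\le G^1$ be finite. Lemma \ref{coord} gives a polynomial $\lambda:Y_p\to H$ of degree $<k$ with $\lambda\circ T_h=\lambda+h$ for $h\in H$. The map $\pi(x)=T_{-\lambda(y)}x$ is nonsingular and $H$-invariant. We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] If $j<p$ and the $\Delta_h\psi$, $h\in H$, are polynomials on $Y_p$ of degree $<j$, then $\psi\circ\pi-\psi$ is a polynomial on $Y_p$ of degree at most $kj$.
\end{enumerate}
Indeed, Taylor expansion in a basis of $H$ gives $\psi\circ\pi-\psi=\sum_{0<|\alpha|\le j}\binom{-\lambda}{\alpha}\Delta^\alpha\psi$. By the proof of Lemma \ref{values}, each term is a product of $\F_p$-valued polynomials, of degrees at most $k|\alpha|$ and $j-|\alpha|$.

By $(*)$, $s=a\circ\pi-a$ is a $V/\Z^n$-valued polynomial on $Y_p$ of degree at most $d$. The chain rule gives $\nabla_g(a+s)(x)=(\nabla_{g'}a)(\pi x)$, where $g'=g-\nabla_g\lambda(y)$. So by (A1) both terms on the right of \eqref{var2} vanish. By Proposition \ref{poincare} there is $c\in\cM(Y_p)$ with $[u,s]=d^{[M']}c$ for every $M'\ge M_0$. Put $f_H=-E_{\{s\}}-c$. Then \eqref{var1} says that $\kappa(a)-d^{[M']}f_H=\kappa(a\circ\pi)$, which is $H$-invariant. Therefore
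\begin{equation}\label{fH}
d^{[M']}\Delta_hf_H=\Delta_h\kappa(a)\qquad(h\in H,\ M'\ge M_0).
\end{equation}
Since $s\circ T_h+\Delta_ha=s$, equations \eqref{E1} and \eqref{E2} show that $\Delta_hf_H$ is a lift of $h$.

\emph{Step 2: passing to $G^1$.} Exhaust $G^1$ by finite subgroups $H_1\le H_2\le\cdots$, with associated $f_i$ and $\pi_i$. Let $\psi_i=f_i-f_{i+1}$. For $h\in H_i$, the function $\Delta_h\psi_i$ is a difference of two lifts of $h$, so it lives on $Y_p$. It has degree $<M_0$ by \eqref{fH}. By $(*)$, $\phi_i=\psi_i-\psi_i\circ\pi_i$ is a polynomial on $Y_p$ of degree $<M$, and $\Delta_h\phi_i=\Delta_h\psi_i$ for $h\in H_i$. Hence
\[
\rho_h=\Delta_h(f_i+\phi_1+\dots+\phi_{i-1})\qquad(h\in H_i)
\]
does not depend on $i$. It defines a section of $\cT$ over $G^1$ that consists of lifts.

\emph{Step 3: the kernel $G^0$.} Let $h$ belong to a basis of $G^0$. For every polynomial $P$ we have $\Delta\Delta_hP=\Delta_h\Delta P=0$, because $\Delta P$ lives on $Y$. So $P\mapsto\Delta_hP$ is a homomorphism $L\to\frac1p\Z/\Z$, and it equals $\chi/p$ for some $\chi:L\to\Z/p^2\Z$. By (A3) we can take $\nu$ and $c$ as in Lemma \ref{central}. Put $f=E_\nu+c$.

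This is a lift of $h$, and it differs from $E_{\{\nu\}}$ by a polynomial of degree at most $D$. The bracket in \eqref{var1} vanishes when $s$ is constant, so $(h,f)\in\cT$. By Lemma \ref{central}, $\Delta_gf=\Delta_hf'$ for every lift $f'$ of every $g\in G_p$. That is, $(h,f)$ is central in the group of lifts. Its $p$-th power is $(0,f_0)$ with $f_0\in\cM(Y_p)$. By centrality $f_0$ is $G_p$-invariant, hence constant. After subtracting a constant from $f$, the element $(h,f)$ has order $p$. These central elements extend the section of Step 2 to $G_p$.
\end{proof}

\section{Finishing the proof of Theorem \ref{main}}\label{fin}
Now $X$ is any $G$-system of finite order. Clearly $\cA(X)=\cA(\Abr(X))$. If $X'$ is a factor of $X$, then $L(X')\le L(X)$, so $\bigwedge^2L(X')\le\bigwedge^2L(X)$. Restricting $\chi$ in Definition \ref{adm} shows that
\begin{equation}\label{mono}
\cA(X')\le\cA(X).
\end{equation}

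\begin{lem}\label{abr}
If $\cA(X)=0$ then $X=\Abr(X)$.
\end{lem}
\begin{proof}
Suppose that $Z_{<j}(X)$ is a factor of $\Abr(X)$, and write $Z_{<j+1}(X)=Z_{<j}(X)\times_\sigma U$. Let $\xi\in\hat U$. By Theorem \ref{obs}(i),(ii), applied to $\Abr(X)$, the cocycle $\xi\circ\sigma-\Delta f$ is a polynomial for some $f$ on $\Abr(X)$. Then $\xi(u)-f$ is a polynomial on $X$, where $u$ is the $U$-coordinate. So $\xi(u)$ is $\Abr(X)$-measurable. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2)$\Rightarrow$(4). Let $\rho$ have type $<m$ on a factor $X'$. By Proposition \ref{hk}(iii) we may assume that $X'$ has order $<m+1$. By \eqref{mono} and Lemma \ref{abr}, $X'$ is Abramov and $\cA(X')=0$. Apply Theorem \ref{obs}(i),(ii), and then Proposition \ref{degree}.

(4)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(2) is Theorem \ref{obs}(i),(iii) for $\Abr(X)$.

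(2) and (4) imply (1). The system $X$ is Abramov of order $<D+1$. Let $\rho$ be a $U$-valued cocycle of type $<m$. For each $\xi\in\hat U$, (4) gives $f$ on $X$ such that $\xi(u)-f(x)$ has degree $<O_m(1)$ on $X\times_\rho U$. These functions and $X$ generate the extension.

(1)$\Rightarrow$(2). The system $X$ is Abramov. If $\cA(X)\ne0$, there is a cocycle $\rho$ of finite type with $\Omega(\rho)\ne0$. No nonzero multiple of $\rho$ is cohomologous to a polynomial, since $\bigwedge^2L$ is torsion-free. In particular $X\times_\rho\T$ is ergodic. As $\T$ is connected, a polynomial on this extension has the form $jz+f(x)$ with $j\in\Z$. Then $j\rho+\Delta f$ is a polynomial, so $j=0$. Hence the extension is not Abramov of any order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{suff}]
The claim on factors follows from \eqref{mono}. In rank at most one, $\bigwedge^2L=0$. If $L$ is free, write an admissible $\omega$ in terms of a part $a$ of a basis. Then $\chi(a)$ is arbitrary. By (A2) and Lemma \ref{finval}, $\omega(e_i,a)=0$ in $L$ for each $i$, so $\omega=0$.

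For the last claim, let $W'=W\times_\sigma U$ be ergodic. If $U$ is connected, then $P\mapsto(u\mapsto\Delta_uP)$ embeds $L(W')/L(W)$ in $\hat U$. If $U$ is totally disconnected, then each polynomial is fixed by an open subgroup. Also $\Delta_u$ lowers degrees, since it commutes with $G$ and kills constants. So $u$ acts on $L(W')\otimes\Q$ locally unipotently and with finite orbits, hence trivially. Summing over orbits shows that $L(W')/L(W)$ is torsion.

If $X$ splits, the coordinates $D_i$ form a factor, which is a tower of totally disconnected extensions of a point. Its group $L$ is therefore zero. We reach $X$ from it by extending by $T_1,T_2,\dots$ in turn, and the groups $\hat T_i$ are free. Subgroups and extensions of free abelian groups are free, so $L(X)$ is free.
\end{proof}

\section{Examples}\label{ex}
Let $X$ be the rotation with eigenvalue group $\Lambda\le\hat G$. The derivatives of a polynomial along the identity component are constants. So every polynomial is a character plus a polynomial on the group of components, and the latter is finitely valued by the previous proof. Thus $L=\Lambda/\Lambda_{\rm tors}$.

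\begin{proof}[Proof of Theorem \ref{sol}]
Here $L=S_1\oplus S_2$, and every polynomial is a character plus a constant. Let $a=(1,0)$ and $b=(0,1)$. As $\bigwedge^2L$ has rank one, $\cA(X)\ne0$ if and only if $\omega=Na\wedge b$ is admissible for some $N\ge1$. Let $p\nmid N$. By symmetry assume that $p\in\mP_1$. Then $a=pa'$, and $a',b$ is a basis of $L/pL$.

Since $a$ is $G_p$-invariant, (A1) holds. We may take $\iota_\chi\omega=pN(\chi(a')b-\chi(b)a')$, so (A2) holds. Every $h\in G_p$ occurs in (A3), with $\chi=\nabla_h\bmod p$. Polynomial roots are unique up to constants. So (A3) says that
\[
\nabla_ha'\,\nabla_gb-\nabla_hb\,\nabla_ga'=0\qquad(g,h\in G_p),
\]
that is, $\varphi(G_p)\ne\Sigma[p]$. Theorem \ref{main} gives the criterion.

Let $G=\bigoplus_p\F_p^2$. For $\{i,j\}=\{1,2\}$ and $p\in\mP_i$, map $G_p$ onto the $p$-torsion of $\hat S_j$. The image is dense, since a nonzero element of $S_j$ lies outside $pS_j$ for all large $p\in\mP_i$. This system, which is essentially Shalom's, is not strongly Abramov. Mapping each $G_p$ onto $\Sigma[p]$ gives a larger image, and a strongly Abramov system.
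\end{proof}

The second system does not split, and it shows that (A3) cannot be dropped from Definition \ref{adm}. Neither can the other two conditions.

\begin{example}[Only (A1) fails]
Let $G=\bigoplus_p\F_p^2$, and let $a,b\in\hat G$ restrict to the two coordinates on each $G_p$. Let $\Lambda$ consist of the characters with a positive multiple in $\langle a,b\rangle$. Since $\hat G$ is divisible modulo torsion, $L=\Q^2$. So every $\chi$ vanishes, and (A2) and (A3) hold. Condition (A1) fails for $Na\wedge b$ whenever $p\nmid N$. The system is strongly Abramov, although its identity component is the solenoid dual to $\Q^2$.
\end{example}

\begin{example}[Only (A2) fails]
Let $G=\bigoplus_p\F_p$. Let $\Lambda$ be generated by all torsion characters and two characters $a,b$ that are independent modulo torsion. Then $L=\Z^2$, so the system is strongly Abramov. The form $a\wedge b$ satisfies (A1), as $G_p$ is cyclic. In (A3) we must have $h=0$, so $\iota_\chi\omega=pQ$ for a character $Q$. Subtracting a character of order dividing $p$ makes $Q$ invariant under $G_p$. So (A3) holds.
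\end{example}

\appendix
\section{Phase polynomials in high characteristic}\label{app}
In this appendix $W$ is an ergodic $G_p$-system of order $<k$, and $p>k$.

\begin{lem}[Equivariant polynomials]\label{coord}
Let $H\le G_p$ be a finite subgroup that acts faithfully on $W$. There is a polynomial $\lambda:W\to H$ of degree $<k$ with $\lambda\circ T_h=\lambda+h$ for all $h\in H$.
\end{lem}
\begin{proof}
Fixed point sets are invariant, so $H$ acts freely. Fix a basis of $H$. Let $h_0$ be one basis vector, and let $H_0$ be spanned by the others. Then $h_0$ acts nontrivially on the factor of $H_0$-invariant functions, which is Abramov of order $<k$. Take a polynomial $P$ on this factor, of least degree among those not fixed by $h_0$. All the $\Delta_gP$ are fixed by $h_0$, so $\Delta_{h_0}P$ is a nonzero constant. Also $pP$ is constant. After translating and rescaling, $P$ is $\F_p$-valued and $\Delta_{h_0}P=1$. Use it as the $h_0$-coordinate of $\lambda$.
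\end{proof}

\begin{prop}[A Poincar\'e lemma for brackets]\label{poincare}
Let $p>2d$, and let $u,v:W\to(\frac1p\Z/\Z)^n$ be polynomials of degree at most $d$. Suppose that $\nabla_gu\cdot\nabla_hv=\nabla_hu\cdot\nabla_gv$ for all $g,h\in G_p$. Then there is $c\in\cM(W)$ with $[u,v]=d^{[M]}c$ for every $M>2d$.
\end{prop}
\begin{proof}
Let $\xi_1,\xi_2,\dots:W\to\F_p$ be the coordinates of the groups $U_j$ in Theorem \ref{btz}(iii). They are independent and uniformly distributed. A coordinate of $U_j$ has degree at most $j$, and we give it weight $j$.

\emph{Claim 1: an $\F_p$-valued polynomial $P$ of degree at most $d$ is a polynomial in the $\xi_i$ of weighted degree at most $d$.} We induct on the height of the tower. Its top group $U_j$ fixes $Z_{<j}(W)$, and so all polynomials of degree $<j$. Hence a derivative along $U_j$ lowers degrees by at least $j$. By separation, $P$ is fixed by an open subgroup of $U_j$. So $P=\sum_{|\alpha|\le d/j}\xi^\alpha P_\alpha$, where $\xi$ lists finitely many coordinates of $U_j$, and the $P_\alpha$ are functions on $Z_{<j}(W)$. When $|\alpha|$ is maximal, $\alpha!P_\alpha$ is an $|\alpha|$-fold derivative of $P$ along $U_j$, so it has degree at most $d-j|\alpha|$. Apply the induction hypothesis to $P_\alpha$, subtract $\xi^\alpha P_\alpha$, and repeat.

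\emph{Claim 2: for almost every $y$, the linear forms $g\mapsto\nabla_g\xi_i(y)$ are linearly independent.} Otherwise some nontrivial linear combination $P$ of the $\xi_i$ has $\nabla_gP=0$ for all $g$, on a set of measure $\delta>0$. Let $j$ be the largest weight in $P$. If $j=1$ then $\nabla_gP=\Delta_gP$ is constant, so $P$ is invariant, which is absurd. Let $j\ge2$. By linearity in $g$, we have $\E_{g\in H}\int e(\nabla_gP/p)\ge\delta$ for every finite subgroup $H$. The difference $\nabla_gP-\Delta_gP=-\frac12\Delta_g^2P+\cdots$ has degree $<j-1$. Therefore
\[
\Big|\int e(\nabla_gP/p)\Big|\le\|e(\nabla_gP/p)\|_{U^{j-1}}=\|e(\Delta_gP/p)\|_{U^{j-1}}.
\]
It follows that $\|e(P/p)\|_{U^j}>0$. But $e(P/p)$ is orthogonal to $Z_{<j}(W)$, a contradiction.

By Claim 1, $u=A(\xi)/p$ and $v=A'(\xi)/p$, where $\xi=(\xi_1,\dots,\xi_r)$ and $A,A'$ are integer polynomial maps of weighted degree at most $d$. By the hypothesis, the chain rule and Claim 2, the $2$-form $\sum_l\mathrm dA_l\wedge\mathrm dA'_l$ vanishes at every point of $\F_p^r$. Its coefficients have degree $<p$, so it vanishes formally modulo $p$. Thus the $1$-form $A\cdot\mathrm dA'$ is closed modulo $p$. Its homogeneous parts have weights between $1$ and $2d<p$. Euler's formula, applied to each part, gives an integer polynomial $C$ of weighted degree at most $2d$ with $A\cdot\mathrm dA'=\mathrm dC\bmod p$. On $\Z^r$ define
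\[
c=\frac{A\cdot\lfloor A'/p\rfloor}{p}-\frac{C}{p^2}\bmod1.
\]
Translation by $pe_i$ changes $c$ by $(A\cdot\partial_iA'-\partial_iC)/p=0$. So $c$ is a function of $\xi\in\F_p^r$, and hence a function on $W$.

On a regular cube, lift each $\xi_i$ to an integer valued function $\hat\xi_i(\epsilon)$ whose degree is at most the weight of $\xi_i$. We may take $\hat v=A'(\hat\xi)/p$, and $C(\hat\xi)$ has degree at most $2d<M$. So $d^{[M]}c=[u,v]$.
\end{proof}

\end{document}
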